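\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\WQ}{WQ}
\DeclareMathOperator{\WS}{WS}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\A}{{\mathsf{A}}}
\newcommand{\C}{{\mathsf{C}}}
\newcommand{\D}{{\mathsf{D}}}
\newcommand{\SO}{{\mathcal S}_0}
\newcommand{\tSp}{\widetilde{\Sp}}

\title{Equivariant quadratic forms in characteristic 2\\ and the Maslov index}
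\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc Abstract.}
We determine the Witt group $\WQ(K,G)$ of equivariant quadratic forms for every field $K$ of characteristic $2$ and every group $G$. Polarization maps it to the Witt group of symplectic $KG$-modules. The kernel is the product of $\WQ(K)$ and the group of bounded homomorphisms from $G$ to the Witt ring $\W(K)$. The image consists of the modules whose Maslov class vanishes in bounded cohomology. This obstruction is zero for all groups if and only if $[K:K^2]\le 2$. For finite groups it is always zero, and we obtain a complete set of invariants that includes a Dickson invariant with values in $\W(K)$.

\section{Introduction}

Equivariant Witt groups of finite groups were developed by Dress \cite{Dress}. For bilinear and Hermitian forms over a field they decompose according to the simple modules, also when the group is infinite (see \cite{QSS}, \cite[Section 3]{BT}). This covers quadratic forms unless the characteristic is $2$. In characteristic $2$ a self-dual simple module need not carry an invariant quadratic form (see \cite{SinWillems}, \cite{GowWillems}) and anisotropic modules need not be semisimple. Nebe and Parker \cite{NP} treat finite groups $G$ over finite fields $K$ of characteristic $2$. They prove that $\WQ(K,G)\cong C_2^{s+t}$, where $s$ counts the self-dual simple $KG$-modules and $t$ is the $2$-rank of $G/G'$. In this paper we remove the assumptions on both $K$ and $G$.

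Write $\WQ(K)$ for the Witt group of quadratic spaces and $\W(K)$ for the Witt ring of symmetric bilinear spaces over $K$. A function with values in $\W(K)$ is {\sf bounded} if the anisotropic representatives of its values have bounded dimension. The bounded cochains define cohomology groups $H^n_b(G,\W(K))$, and $H^1_b(G,\W(K))$ is the group of bounded homomorphisms. Let $\SO$ represent the non-trivial self-dual simple $KG$-modules of finite dimension. For $S\in\SO$ the division algebra $D_S=\End_{KG}(S)$ carries an adjoint involution $\iota_S$, and the Witt group of symplectic $KG$-modules is a sum of Witt groups of Hermitian forms,
$$\WS(K,G)\cong\bigoplus_{S\in\SO}\W(D_S,\iota_S).$$
Our main theorem compares $\WQ(K,G)$ with this group.

\begin{theorem}\label{main}
For any field $K$ of characteristic $2$ and any group $G$ there is an exact sequence of $\W(K)$-modules
$$0\to \WQ(K)\times H^1_b(G,\W(K))\to\WQ(K,G)\xrightarrow{\ \C\ }\WS(K,G)\xrightarrow{\ \mu\ }H^2_b(G,\W(K)).$$
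Here $\C$ is polarization and $\mu$ is the class of the Maslov cocycle. If $G$ is finitely generated or $[K:K^2]$ is finite, the sequence remains exact with ordinary cohomology in place of bounded cohomology.
\end{theorem}

In general boundedness is needed in both places (Remark \ref{needed}). All terms are $\F_2$-vector spaces, so as an abelian group
$$\WQ(K,G)\cong\WQ(K)\times H^1_b(G,\W(K))\times\ker(\mu).$$
The next result identifies the fields over which the obstruction $\mu$ occurs.

\begin{theorem}\label{vanish}
\begin{itemize}
\item[(a)] If $[K:K^2]\le2$, then $\mu=0$ for every group $G$.
\item[(b)] If $[K:K^2]>2$, then $\mu\ne0$ for some finitely generated group $G\le\SL_2(K)$.
\item[(c)] If $G$ has no non-abelian free subgroup, then $\mu=0$ for every $K$.
\end{itemize}
\end{theorem}

Part (a) applies to all perfect, local and global fields of characteristic $2$. For finite groups the sequence has a canonical splitting.

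\begin{theorem}\label{finite}
Let $G$ be finite, let $t$ be the $2$-rank of $G/G'$, and let $K$ be any field of characteristic $2$. The Dickson invariant lifts to a homomorphism $\D:\WQ(K,G)\to\Hom(G,\W(K))\cong\W(K)^t$. With the forgetful map $\A$ we obtain an isomorphism of $\W(K)$-modules
$$(\A,\D,\C):\ \WQ(K,G)\ \xrightarrow{\ \sim\ }\ \WQ(K)\times\W(K)^t\times\bigoplus_{S\in\SO}\W(D_S,\iota_S).$$
\end{theorem}

If $K$ is finite, each of the $1+t+(s-1)$ factors has order $2$, which is the theorem of Nebe and Parker.

Our starting point is their quadratic envelope. Over a finite field it realizes a symplectic module $M$ as $\langle e\rangle^\perp/\langle e\rangle$ for a vector $e$ with $Q(e)=1$ in a quadratic space. We replace $\langle e\rangle$ by a self-orthogonal subspace $E$ on which $Q$ takes every value in $K$ exactly once. In Section \ref{envelope} we show that the isometries fixing $E$ pointwise yield a central extension of $\Sp(M)$ by $\W(K)$, whose cocycle is the Maslov index. The kernel of this extension accounts for $H^1_b$, and the problem of lifting the action of $G$ accounts for $H^2_b$. The space $E$ may have infinite dimension, and boundedness is what allows us to return to finite dimension.

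The Maslov cocycle itself is classical in characteristic not $2$ (see \cite{LV}, \cite{Thomas}). Kramer and Tent \cite{KT} construct it in all characteristics from triples of pairwise opposite Lagrangians. The anisotropic dimension is used as a norm on Witt-valued characteristic classes in \cite{DJ}.

\section{Witt groups of equivariant forms}

This section fixes notation and collects standard facts. Throughout, $K$ is a field of characteristic $2$ with subfield of squares $K^2$, and $G$ is a group. Groups and isometries act from the right. Modules have finite dimension unless we say otherwise.

\subsection{Quadratic and symplectic modules}

A {\sf quadratic module} is a $KG$-module $V$ with an invariant quadratic form $Q$ whose polarization $B(v,w)=Q(v+w)+Q(v)+Q(w)$ is non-degenerate. A {\sf symplectic module} is a $KG$-module with an invariant non-degenerate alternating form $B$. A subspace $U$ is {\sf self-orthogonal} if $U\le U^\perp$, and a {\sf Lagrangian} if $U=U^\perp$. In the quadratic case $U$ is {\sf isotropic} if $Q(U)=\{0\}$. For bilinear and Hermitian forms isotropic means self-orthogonal.

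A module is {\sf metabolic} if it has an isotropic Lagrangian submodule, and {\sf anisotropic} if its only isotropic submodule is $\{0\}$. Orthogonal sum modulo metabolic modules defines the Witt groups $\WQ(K,G)$ and $\WS(K,G)$. They are annihilated by $2$, as the diagonal of $V\perp V$ is isotropic. We use the following two facts freely.
\begin{itemize}
\item If $U\le V$ is an isotropic submodule, then $[V]=[U^\perp/U]$.
\item Up to isometry each Witt class has exactly one anisotropic representative. It is $U^\perp/U$ for any maximal isotropic submodule $U$ of any representative.
\end{itemize}
These are \cite[Lemma 2.5, Theorem 2.6]{NP}. The proofs there make no use of the finiteness of $G$ and apply equally to bilinear and Hermitian forms.

\begin{lemma}\label{additive}
Let $q:U\to K$ be an additive $G$-invariant map on a $KG$-module, with $q(au)=a^2q(u)$ for $a\in K$. Then $\ker(q)$ is a submodule and $G$ acts trivially on $U/\ker(q)$.
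\end{lemma}

\begin{proof}
The first claim is clear, and $q(ug-u)=q(ug)-q(u)=0$.
\end{proof}

\subsection{The Witt ring}

An anisotropic symmetric bilinear space has an orthogonal basis, and the diagonal form $\langle a_1,\ldots,a_n\rangle$ is anisotropic if and only if the $a_i$ are linearly independent over $K^2$. So $\W(K)$ is additively generated by the forms $\langle a\rangle$. It acts on the other Witt groups by tensor product, with $\langle a\rangle$ scaling a form by $a$.

For $x\in\W(K)$ let $|x|$ be the dimension of its anisotropic representative. Then $|x+y|\le|x|+|y|$. Hence the cochains $f:G^n\to\W(K)$ with $|f|$ bounded form a subcomplex of the standard complex for the trivial action. Its cohomology is $H^n_b(G,\W(K))$. In degree one the differential is $\partial f(g,h)=f(g)+f(h)+f(gh)$.

If $X$ is a symmetric bilinear space whose radical has finite codimension, then $[X]\in\W(K)$ denotes the class of its non-degenerate quotient.

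\begin{lemma}\label{subform}
Let $Y\le X$ be a subspace such that the form is alternating on $Y^\perp$. Then $[Y]=[X]$.
\end{lemma}

\begin{proof}
We may factor out the radical of $X$. For $N=Y\cap Y^\perp$ we then have $[X]=[N^\perp/N]$ and $N^\perp/N=Y/N\perp Y^\perp/N$. The second summand is alternating and hence metabolic.
\end{proof}

\subsection{The Witt group of symplectic modules}

Let $S\in\SO$ and let $\beta\neq0$ be an invariant bilinear form on $S$. Either $\beta$ is symmetric or its symmetrization is non-zero. So $S$ carries a non-degenerate invariant symmetric form $B_S$. Let $\iota_S$ be its adjoint involution on $D_S$, and let $\W(D_S,\iota_S)$ be the Witt group of all non-degenerate Hermitian forms, trace valued or not.

\begin{proposition}[cf.\ \cite{QSS}, {\cite[Theorem 3.12]{BT}}]\label{WS}
$\WS(K,G)\cong\bigoplus_{S\in\SO}\W(D_S,\iota_S)$, and this group is generated by simple symplectic modules. If $K$ is perfect, each summand has order $2$.
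\end{proposition}

\begin{proof}
In an anisotropic symplectic module every simple submodule is non-degenerate, so it is self-dual, non-trivial, and an orthogonal summand. Submodules of a semisimple module decompose along the homogeneous components. Hence the anisotropic modules are exactly the orthogonal sums of anisotropic forms on modules $S^n$, for distinct $S\in\SO$.

The invariant symmetric forms on $S^n$ are $\sum_{i,j}B_S(v_ih_{ij},w_j)$ with $(h_{ij})$ Hermitian over $(D_S,\iota_S)$. They are all alternating, by Lemma \ref{additive} applied to $v\mapsto B(v,v)$. Isotropic submodules correspond to isotropic subspaces of $D_S^n$. This gives the isomorphism.

The summand for $S$ is generated by the forms $\langle d\rangle$ with $0\ne d=\iota_S(d)$. If $K$ is perfect, so is the field $K(d)$, on which $\iota_S$ is trivial. Thus $d=c^2=c\,\iota_S(c)$ for some $c$, and $\langle d\rangle\cong\langle1\rangle$.
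\end{proof}

\section{Invariants on the equivariant Witt group}\label{invariants}

Forgetting the action and passing to the polarization define $\W(K)$-linear maps
$$\A:\WQ(K,G)\to\WQ(K),\qquad \C:\WQ(K,G)\to\WS(K,G).$$
The modules with trivial action give a section of $\A$ with image in $\ker(\C)$. For finite $K$ and $G$ these two maps are the invariants of the same name in \cite{NP}, by Proposition \ref{WS}. The third invariant used there is the Dickson invariant $\rk(g-1)\bmod 2$. We refine it by means of the form that Wall \cite{Wall} attaches to an isometry.

In this section $(V,Q)$ is a non-degenerate quadratic space of possibly infinite dimension, and $O(V)$ is the group of its isometries $g$ with $\rk(g-1)<\infty$. For a subspace $U$ of finite dimension we still have $\dim V/U^\perp=\dim U$ and $U^{\perp\perp}=U$. For any subspace $U$ and $g\in O(V)$, the identity $B(u,v(g-1))=B(u(g^{-1}-1),v)$ shows that
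\begin{equation}\label{fix}
g\mbox{ fixes $U$ pointwise}\iff V(g-1)\le U^\perp .
\end{equation}

Let $z\in O(V)$ with $z^2=1$. The form $\beta_z(v,w):=B(v,w(z-1))$ is symmetric, its radical is $\ker(z-1)$, and
\begin{equation}\label{diag}
\beta_z(v,v)=B(v,vz)=Q(v(z-1)).
\end{equation}

\begin{definition}
The {\sf Wall class} of $z$ is $\omega(z):=[(V,\beta_z)]\in\W(K)$. For a self-orthogonal subspace $E\le V$ put
$$Z(E):=\{z\in O(V)\mid V(z-1)\le E\}.$$
\end{definition}

For example the reflection $s_e:v\mapsto v+B(v,e)Q(e)^{-1}e$ has Wall class $\langle Q(e)\rangle$.

\begin{theorem}\label{wall}
\begin{itemize}
\item[(a)] Let $z^2=1$ and let $U$ be a $z$-invariant isotropic subspace of finite dimension. The isometry induced by $z$ on $U^\perp/U$ has Wall class $\omega(z)$.
\item[(b)] $Z(E)$ is an elementary abelian $2$-group and $\omega:Z(E)\to\W(K)$ is a homomorphism.
\item[(c)] If $Q$ is injective on $E$, then $|\omega(z)|=\rk(z-1)$ for $z\in Z(E)$. In particular $\omega$ is injective on $Z(E)$.
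\end{itemize}
\end{theorem}

\begin{proof}
(a) The induced isometry has Wall class $[(U^\perp,\beta_z)]$. The orthogonal space of $U^\perp$ with respect to $\beta_z$ is $\{w\mid w(z-1)\in U\}$. By \eqref{diag} the form $\beta_z$ is alternating on it, so Lemma \ref{subform} applies.

(b) By \eqref{fix} the elements of $Z(E)$ fix $E^\perp\ge E$ pointwise. So $(z-1)(z'-1)=0$ and $zz'-1=(z-1)+(z'-1)$ for $z,z'\in Z(E)$. This gives the first claim and identifies $(V,\beta_{zz'})$ with the diagonal of $(V,\beta_z)\perp(V,\beta_{z'})$. The orthogonal space of the diagonal is $\{(w,w')\mid w(z-1)=w'(z'-1)\}$, which is alternating by \eqref{diag}. Now use Lemma \ref{subform}.

(c) By \eqref{diag} the form $\beta_z$ is anisotropic on $V/\ker(z-1)$.
\end{proof}

\section{Anisotropic equivariant quadratic forms}

The following description extends the analysis in \cite[Theorems 4.4--4.6]{NP}, where $\dim E\le1$.

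\begin{theorem}\label{aniso}
Let $V$ be an anisotropic quadratic module and $E$ a maximal self-orthogonal submodule. Then $Q$ is injective on $E$, the group $G$ acts trivially on $E$, and $E^\perp/E$ is the anisotropic representative of $\C([V])$. If $\C([V])=0$, then $G$ acts on $V$ through $Z(E)$.
\end{theorem}

\begin{proof}
The restriction of $Q$ to $E$ is additive. Its kernel is an isotropic submodule and hence zero, so $G$ acts trivially on $E$ by Lemma \ref{additive}. The symplectic module $E^\perp/E$ is anisotropic because $E$ is maximal. If its class vanishes, then $E=E^\perp$ and the last claim follows from \eqref{fix}.
\end{proof}

Call a quadratic module $V$ {\sf elementary} if $G$ acts through $Z(E)$ for some self-orthogonal subspace $E$. Every Lagrangian containing $E$ is then a submodule. Together with Theorem \ref{aniso} this shows that $\ker(\C)$ consists precisely of the classes of elementary modules. We write $g_V$ for the action of $g$ on $V$.

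\begin{corollary}\label{inj}
There is a $\W(K)$-linear map $\D:\ker(\C)\to H^1_b(G,\W(K))$ such that $\D([V])(g)=\omega(g_V)$ for all elementary $V$. The map $(\A,\D)$ is injective on $\ker(\C)$.
\end{corollary}

\begin{proof}
For elementary $V$ the map $g\mapsto\omega(g_V)$ is a homomorphism by Theorem \ref{wall} (b), and it is bounded by $\dim V$. By part (a) it is unchanged if we pass to the anisotropic representative, so it depends only on $[V]$. It is compatible with orthogonal sums and scaling, and both operations preserve elementary modules.

Let $V$ be anisotropic with $\C([V])=0$ and $\D([V])=0$. By Theorems \ref{aniso} and \ref{wall} (c) the action of $G$ is trivial. Then $V$ is an anisotropic quadratic space, and $\A([V])=0$ forces $V=\{0\}$.
\end{proof}

\section{The quadratic envelope and the Maslov index}\label{envelope}

\subsection{A central extension of the symplectic group}

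Let $(M,B)$ be a symplectic space of dimension $2m\ge0$, and choose a hyperbolic quadratic form $Q$ on $M$ with polarization $B$. Let $(a_i)_{i\in I}$ be a basis of $K$ over $K^2$. Let $H_i=\langle e_i,f_i\rangle$ be the hyperbolic plane with $Q(e_i)=a_i$, $Q(f_i)=0$ and $B(e_i,f_i)=1$. For $J\subseteq I$ let $R_J$ be the orthogonal sum of $M$ and the $H_i$ with $i\in J$, and let $E_J$ be the span of the $e_i$ with $i\in J$.

\begin{definition}
We call $R:=R_I$, with its subspace $E:=E_I$, the {\sf universal envelope} of $M$, and put
$$\tSp(M):=\{g\in O(R)\mid eg=e\mbox{ for all }e\in E\}.$$
\end{definition}

By construction $Q:E\to K$ is an additive bijection, $E^\perp=M\oplus E$ and $E^{\perp\perp}=E$. The action on $E^\perp/E=M$ defines a homomorphism $\varphi:\tSp(M)\to\Sp(M)$.

\begin{proposition}\label{ext}
The map $\varphi$ is surjective. Its kernel is $Z(E)$, which is central, and $\omega:Z(E)\to\W(K)$ is an isomorphism.
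\end{proposition}

\begin{proof}
Let $\sigma\in\Sp(M)$. The quadratic form $x\mapsto Q(x)+Q(x\sigma)$ on $M$ is additive. So there is a linear map $\gamma:M\to E$ with $Q(x\gamma)=Q(x)+Q(x\sigma)$. Choose a finite set $J$ with $M\gamma\le E_J$. Then $x+e\mapsto x\sigma+x\gamma+e$ is an isometry of $M\oplus E_J$. By Witt's theorem \cite[Theorem 8.3]{EKM}, an isometry of a subspace of a finite dimensional non-degenerate quadratic space extends to the whole space. Extend ours to $R_J$, and then by the identity on $R_J^\perp$. This gives a preimage of $\sigma$.

Let $z\in\ker(\varphi)$ and $v\in E^\perp$. Then $vz=v+e$ with $e\in E$, and $Q(vz)=Q(v)$ gives $Q(e)=0$, so $e=0$. By \eqref{fix} we get $z\in Z(E)$. Conversely $Z(E)$ fixes $E^\perp$ pointwise. For $z\in Z(E)$ and $g\in\tSp(M)$ we have $R(g-1)\le E^\perp$, so $(g-1)(z-1)=0=(z-1)(g-1)$ and $z$ is central.

Finally $\omega$ is injective by Theorem \ref{wall}. Its image contains $\omega(s_e)=\langle Q(e)\rangle$ for all $0\ne e\in E$, and these classes generate $\W(K)$.
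\end{proof}

The isomorphism $Z(E)\cong\W(K)$ is closely related to Kato's description \cite{Kato} of $\W(K)$ inside $K\otimes_{K^2}K$, which we do not need.

\subsection{The Maslov class}

For Lagrangians $L_1,L_2,L_3$ of $M$ put
$$T:=\{x=(x_1,x_2,x_3)\in L_1\times L_2\times L_3\mid x_1+x_2+x_3=0\}.$$
If $x,y\in T$ and $\{i,j,k\}=\{1,2,3\}$, then $B(x_i,y_j)$ equals both $B(x_i,y_k)$ and $B(x_k,y_j)$. So $b(x,y):=B(x_i,y_j)$ is independent of the pair $i\ne j$, and $b$ is symmetric.

\begin{definition}[cf.\ \cite{Thomas}]
The {\sf Maslov index} is $\tau(L_1,L_2,L_3):=[(T,b)]\in\W(K)$. For a Lagrangian $L$ and $g,h\in\Sp(M)$ put $\mu_L(g,h):=\tau(L,Lh,Lgh)$.
\end{definition}

The index $\tau$ is $\Sp(M)$-invariant, symmetric in its arguments, and zero if two of them agree. It satisfies $|\tau|\le2m$. We now find it inside the envelope. The construction imitates the intertwining operators of the Weil representation \cite{LV}.

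For $x\in M$ let $\hat x$ be the unique element of $x+E$ with $Q(\hat x)=0$. Since $Q(\hat x+\hat y)=B(x,y)$, the map $x\mapsto\hat x$ is linear on every Lagrangian $L$ of $M$. Its image $\hat L$ is isotropic, and
$$H_L:=\hat L^\perp/\hat L$$
is a non-degenerate quadratic space. As $\hat L^\perp\cap E^\perp=\hat L\oplus E$, we may view $E$ as a Lagrangian of $H_L$.

\begin{lemma}\label{Phi}
For Lagrangians $L,L'$ of $M$ the space $\hat L^\perp\cap\hat L'^\perp$ maps onto both $H_L$ and $H_{L'}$. For $v$ in this space, $v+\hat L\mapsto v+\hat L'$ defines an isometry $\Phi_{L,L'}:H_L\to H_{L'}$. It fixes $E$ pointwise and has inverse $\Phi_{L',L}$.
\end{lemma}

\begin{proof}
If $x\in L$ and $\hat x\in\hat L'^\perp$, then $x$ is orthogonal to $L'$ and so lies in $L'$. By symmetry
$$\hat L\cap\hat L'^\perp=\hat L\cap\hat L'=\hat L^\perp\cap\hat L',$$
so the two projections have the same kernel. Let $v\in\hat L^\perp$. The linear form $B(v,\cdot)$ on $\hat L'$ vanishes on $\hat L'\cap\hat L^\perp$. Hence it agrees with $B(\hat x,\cdot)$ for some $x\in L$, and $v+\hat x\in\hat L^\perp\cap\hat L'^\perp$. This proves surjectivity onto $H_L$, and likewise onto $H_{L'}$. Both projections preserve $Q$, and the remaining claims follow.
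\end{proof}

\begin{proposition}\label{holonomy}
Write $\Phi_{ij}=\Phi_{L_i,L_j}$. Then $z:=\Phi_{12}\Phi_{23}\Phi_{31}$ lies in $Z(E)\le O(H_{L_1})$ and
$$\omega(z)=\tau(L_1,L_2,L_3).$$
\end{proposition}

\begin{proof}
Define a linear map $\epsilon:T\to E$ by $\epsilon(x)=\hat x_1+\hat x_2+\hat x_3$. Then
\begin{equation}\label{Qeps}
Q(\epsilon(x))=\sum_{i<j}B(x_i,x_j)=b(x,x).
\end{equation}
Represent $\bar v\in H_{L_1}$ by $v\in\hat L_1^\perp\cap\hat L_2^\perp$. By Lemma \ref{Phi} there are $x_2\in L_2$ and $x_3\in L_3$ with
$$v+\hat x_2\in\hat L_2^\perp\cap\hat L_3^\perp,\qquad v+\hat x_2+\hat x_3\in\hat L_3^\perp\cap\hat L_1^\perp.$$
The last vector represents $\bar vz$. The element $x_1:=x_2+x_3$ is orthogonal to $L_1$ and so lies in $L_1$. Thus $x=(x_1,x_2,x_3)\in T$. For $y\in T$ we have $B(v,\epsilon(y))=B(v,\hat y_3)=B(x_2,y_3)$. Therefore
\begin{equation}\label{rel}
\bar v(z-1)=\epsilon(x)\quad\mbox{and}\quad B(\bar v,\epsilon(y))=b(x,y)\ \mbox{ for all }y\in T.
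\end{equation}
In particular $z\in Z(E)$.

The pairs $(\bar v,x)$ satisfying \eqref{rel} form a subspace of $H_{L_1}\times T$ that projects onto $H_{L_1}$. Let $T_0$ be its image in $T$. For two such pairs
$$\beta_z(\bar v,\bar v')=B(\bar v,\epsilon(x'))=b(x,x'),$$
so $\omega(z)=[(T_0,b)]$. If $y\in T$ is orthogonal to $T_0$, then $\epsilon(y)$ is orthogonal to all of $H_{L_1}$ by \eqref{rel}. Hence $\epsilon(y)=0$, and $b(y,y)=0$ by \eqref{Qeps}. Lemma \ref{subform} now gives $[(T_0,b)]=[(T,b)]$.
\end{proof}

\begin{corollary}\label{mu}
For a symplectic module $M$ the function $\mu_L$ is a bounded $2$-cocycle on $G$. Its class depends only on $[M]$ and defines a $\W(K)$-linear map $\mu:\WS(K,G)\to H^2_b(G,\W(K))$.
\end{corollary}

\begin{proof}
Apply $\omega$ to the identity
$$(\Phi_{12}\Phi_{23}\Phi_{31})(\Phi_{13}\Phi_{34}\Phi_{41})=\Phi_{12}(\Phi_{23}\Phi_{34}\Phi_{42})\Phi_{21}\cdot(\Phi_{12}\Phi_{24}\Phi_{41}).$$
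This gives
\begin{equation}\label{cocycle}
\tau(L_1,L_2,L_3)+\tau(L_1,L_3,L_4)=\tau(L_2,L_3,L_4)+\tau(L_1,L_2,L_4).
\end{equation}
For the quadruple $(L,Lk,Lhk,Lghk)$ this is the cocycle condition for $\mu_L$.

Let $L'$ be another Lagrangian. Add the relations \eqref{cocycle} for the quadruples
$$(L,Lh,Lgh,L'gh),\quad (L,Lh,L'h,L'gh),\quad (L,L',L'h,L'gh).$$
The result is $\mu_L+\mu_{L'}=\partial f$ for the bounded function $f(g)=\tau(L,Lg,L'g)+\tau(L,L',L'g)$. So the class is independent of $L$. It is compatible with orthogonal sums and scaling, and it vanishes if $L$ can be chosen $G$-invariant.
\end{proof}

In the next theorem $\tSp(M)$ acts on $M$ through $\varphi$.

\begin{theorem}\label{maslov}
Fix a Lagrangian $L$ of $M$. There is a function $d:\tSp(M)\to\W(K)$ with the following properties.
\begin{itemize}
\item[(a)] $d(gh)=d(g)+d(h)+\mu_L(g,h)$.
\item[(b)] $(\varphi,d):\tSp(M)\to\Sp(M)\times\W(K)$ is bijective, and $d=\omega$ on $Z(E)$.
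\item[(c)] $|d(g)|\le\rk(g-1)\le|d(g)|+3m$.
\end{itemize}
Hence for a symplectic module $M$, the map $\rho\mapsto d\circ\rho$ is a bijection from the homomorphisms $\rho:G\to\tSp(M)$ lifting the action on $M$ to the functions $f:G\to\W(K)$ with $\partial f=\mu_L$.
\end{theorem}

\begin{proof}
An element $g\in\tSp(M)$ maps $\hat x$ to $\widehat{xg}$ for all $x\in M$. So it induces isometries $g_*:H_{L'}\to H_{L'g}$ for all Lagrangians $L'$, and $\Phi_{L',L''}\,g_*=g_*\,\Phi_{L'g,L''g}$. Put $z_g:=g_*\Phi_{Lg,L}$. This isometry of $H_L$ fixes the image of $\hat L^\perp\cap\ker(g-1)$ pointwise. Thus $\rk(z_g-1)\le\rk(g-1)$. That image contains the Lagrangian $E$, so $z_g\in Z(E)\le O(H_L)$ by \eqref{fix}. Define $d(g):=\omega(z_g)$.

(a) We have
$$z_gz_h=(gh)_*\Phi_{Lgh,Lh}\Phi_{Lh,L}=z_{gh}\cdot\Phi_{L,Lgh}\Phi_{Lgh,Lh}\Phi_{Lh,L}.$$
Now apply $\omega$ and Proposition \ref{holonomy}.

(b) If $z\in\ker(\varphi)$, then $d(z)=\omega(z)$ by Theorem \ref{wall} (a), and $d(gz)=d(g)+\omega(z)$ by (a). The claim follows from Proposition \ref{ext}.

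(c) By Theorem \ref{wall} (c) we have $|d(g)|=\rk(z_g-1)$, which gives the first inequality. The vectors $v\in\hat L^\perp$ whose class is fixed by $z_g$ form a subspace of codimension $m+|d(g)|$ in $R$. They satisfy $v(g-1)\in\hat L+\hat Lg$, a space of dimension at most $2m$.
\end{proof}

\subsection{Envelopes of finite dimension}

The next lemma is a case of the theorem of Schlichting \cite{Schlichting} and Wagner \cite{Wagner} on almost invariant families (see also \cite{KP}). We give a direct proof along the lines of theirs.

\begin{lemma}\label{bounded}
Let $G$ act linearly on a vector space $R$ of arbitrary dimension, with $\rk(g-1)$ bounded. Then there is a subspace $Y$ of finite codimension such that $F:=\sum_{g\in G}Y(g-1)$ is a submodule of finite dimension.
\end{lemma}

\begin{proof}
Among the subspaces of finite codimension choose $Y$ with $n:=\max_g\dim Y(g-1)$ minimal. For $Y'\le Y$ of finite codimension the set
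$$G(Y'):=\{g\in G\mid\dim Y'(g-1)=n\}$$
is then non-empty, and its elements satisfy $Y'(g-1)=Y(g-1)$. The spaces $F(Y'):=\bigcap_{g\in G(Y')}Y(g-1)$ have dimension at most $n$ and increase when $Y'$ decreases. So one of them, say $F_0$, contains all the others.

Let $h\in G$, put $Y':=Y\cap\ker(h-1)$, and take any $g\in G(Y')$. The space $Y(g-h)=Y(gh^{-1}-1)h$ has dimension at most $n$. It contains $Y'(g-h)=Y'(g-1)=Y(g-1)$, which has dimension $n$. Hence $Y(g-h)=Y(g-1)$, and so $Y(h-1)\le Y(g-1)$. This shows $Y(h-1)\le F(Y')\le F_0$, whence $F\le F_0$. Finally $F$ is a submodule because $(h-1)g=(hg-1)-(g-1)$.
\end{proof}

\begin{proposition}\label{finitedim}
Let $M$ be an anisotropic symplectic module, possibly zero. Let $\rho:G\to\tSp(M)$ be a lift of the action for which $d\circ\rho$ is bounded. Then there is a finite set $J\subseteq I$ such that $R_J$ is a submodule of $R$ and $G$ acts trivially on $R_J^\perp$. Moreover $\A([R_J])=0$ and $\C([R_J])=[M]$.
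\end{proposition}

\begin{proof}
By Theorem \ref{maslov} (c) we may choose $Y$ and $F$ as in Lemma \ref{bounded}, and $F\le E^\perp$ by \eqref{fix}. The image of $F\cap F^\perp$ in $M=E^\perp/E$ is a self-orthogonal submodule and hence zero. So $F\cap F^\perp\le E$.

Let $v\in Y\cap F^\perp$ and $g\in G$. Since $F^\perp$ is a submodule, $e:=v(g-1)$ lies in $F\cap F^\perp$. In particular $B(v,e)=0$, and $Q(v+e)=Q(v)$ gives $Q(e)=0$. As $e\in E$ we conclude that $e=0$.

Thus $G$ fixes the subspace $Y\cap F^\perp$ of finite codimension pointwise. Its orthogonal space has finite dimension, so it lies in $R_J$ for some finite $J$. By \eqref{fix} we get $R(g-1)\le R_J$ for all $g\in G$, and the first claim follows. The space $R_J$ is hyperbolic. It contains the self-orthogonal submodule $E_J$, and $(E_J^\perp\cap R_J)/E_J\cong M$.
\end{proof}

\section{The Witt group of $KG$}

\subsection{The exact sequence}

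\begin{proof}[Proof of Theorem \ref{main}]
(a) We claim that
$$(\A,\D):\ker(\C)\to\WQ(K)\times H^1_b(G,\W(K))$$
is bijective. Its inverse is then the first map of the sequence. Injectivity is Corollary \ref{inj}. The modules with trivial action map onto $\WQ(K)\times\{0\}$. Let $f:G\to\W(K)$ be a bounded homomorphism and take $M=\{0\}$. Then $\tSp(M)=Z(E)$ and $d=\omega$. Proposition \ref{finitedim}, applied to $\rho=\omega^{-1}\circ f$, yields an elementary module $R_J$ with invariants $(0,f)$.

(b) We show that $\mu\circ\C=0$. Let $V$ be a quadratic module. Adding a copy of $V$ with trivial action does not change $\C([V])$, so we may assume that the space $V$ has a Lagrangian $L$ with $Q(L)=\{0\}$. Then $Q$ also vanishes on $Lh$ and $Lgh$. In the space $T$ of this triple we get $b(x,x)=B(x_1,x_2)=Q(x_1)+Q(x_2)+Q(x_3)=0$. So $b$ is alternating and $\mu_L=0$.

(c) Let $M$ be an anisotropic symplectic module with $\mu([M])=0$. Then $\mu_L=\partial f$ with $f$ bounded. Theorem \ref{maslov} gives a lift $\rho$ with $d\circ\rho=f$, and Proposition \ref{finitedim} shows that $[M]$ lies in the image of $\C$.

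(d) Assume that $G$ is finitely generated or that $[K:K^2]$ is finite. For any lift $\rho$ there is then a finite set $J$ with $R(g-1)\le R_J$ for all $g$ in a generating set, and hence for all $g\in G$. By Theorem \ref{maslov} every solution $f$ of $\partial f=\mu_L$ is therefore bounded. So $\mu_L$ is a coboundary if and only if $\mu([M])=0$. For $M=\{0\}$ we see that every homomorphism $G\to\W(K)$ is bounded.
\end{proof}

\begin{remark}\label{needed}
Let $[K:K^2]$ be infinite. The identity of $G=\W(K)$ is an unbounded homomorphism, so $H^1_b\neq H^1$ in general.

Next let $G$ be a free group mapping onto $\SL_2(K)$, and let $M$ be the natural module. Then $H^2(G,\W(K))=0$, but $[M]$ is not in the image of $\C$. Otherwise $M=E^\perp/E$ as in Theorem \ref{aniso}, and $Q$ induces an invariant map $M\to K/Q(E)$. By transitivity this map has a constant value $c$ on $M\setminus\{0\}$. Every non-zero value $B(x,y)$ is then congruent to $3c=c$. So $K^\times$ lies in one coset of $Q(E)$, although $Q(E)$ has finite dimension over $K^2$.
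\end{remark}

\subsection{Vanishing of the Maslov class}

Parts (a) and (b) of Theorem \ref{vanish} reflect the known reduction of the Maslov cocycle to the square of the fundamental ideal of $\W(K)$ (see \cite{KT}). We argue directly.

\begin{proof}[Proof of Theorem \ref{vanish} (a)]
Here $R$ has finite dimension, and anisotropic symmetric bilinear spaces have dimension at most $2$. As $\langle a,a\rangle$ is metabolic, dimension and determinant give an isomorphism $\W(K)\cong C_2\times K^\times/(K^\times)^2$.

The Dickson invariant and the spinor norm are homomorphisms from $O(R)$ to these two factors. They send a reflection $s_e$ to the generator of $C_2$ and to the class of $Q(e)$ respectively (see \cite[Chapter 11]{Taylor}). So they combine to a homomorphism $\theta:\tSp(M)\to\W(K)$ with $\theta(s_e)=\omega(s_e)$ for $0\ne e\in E$. By Proposition \ref{ext} these reflections generate $Z(E)$, so $\theta$ is bijective on $Z(E)$ and $\varphi$ maps $\ker(\theta)$ isomorphically onto $\Sp(M)$. Thus every action on $M$ lifts to $R$, and $\C([R])=[M]$. Hence $\C$ is surjective and $\mu=0$.
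\end{proof}

For finite $K$ the isomorphism $\ker(\theta)\cong\Sp(M)$ is \cite[Lemma 5.1]{NP}.

\begin{corollary}
Let $K$ be perfect and put $\wp(K)=\{a^2+a\mid a\in K\}$. For every group $G$,
$$\WQ(K,G)\cong K/\wp(K)\times\Hom(G,C_2)\times\bigoplus_{S\in\SO}C_2 .$$
\end{corollary}

\begin{proof}
Over a perfect field $\W(K)\cong C_2$, and the Arf invariant gives $\WQ(K)\cong K/\wp(K)$. Combine Theorem \ref{main}, Theorem \ref{vanish} (a) and Proposition \ref{WS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish} (b)]
Choose $a\in K\setminus K^2$ and $b\in K\setminus K^2(a)$. Then $\langle1,a,b,ab\rangle$ is anisotropic. Let $M=K^{1\times2}$ with the determinant form, let $L=\langle(1,0)\rangle$, and put
$$u_x=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad h_x=\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
In what follows $c$ ranges over $\{1,a,b,ab\}$. Let $G$ be generated by $w$, $h_a$, $h_b$ and the matrices $u_y$ with $y=c^{\pm1}/(1+a^2)$. Let $P\le G$ be the stabilizer of $L$. Since $u_y^{-1}h_a^{-1}u_yh_a=u_{(1+a^2)y}$, the elements $u_c$ and $u_{1/c}$ are commutators in $P$.

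Suppose that $\mu_L=\partial f$. As $\mu_L(g,h)=0$ whenever $g\in P$ or $h\in P$, the function $f$ is a homomorphism on $P$, and $f(pgp')=f(p)+f(g)+f(p')$ for $p,p'\in P$. In particular $f(u_c)=f(u_{1/c})=0$. We have
$$wu_cw=\begin{pmatrix}1&c\\0&1\end{pmatrix}=u_{1/c}\,h_c\,w\,u_{1/c}.$$
The lines spanned by $(1,0)$, $(0,1)$ and $(1,c)$ have Maslov index $\langle c\rangle$. Therefore
$$\langle c\rangle=\mu_L(wu_c,w)=f(wu_c)+f(w)+f(wu_cw)=f(h_c)+f(w).$$
Summing over the four values of $c$ gives $\langle1,a,b,ab\rangle=0$, a contradiction.
\end{proof}

Part (c) uses two published results. The first is the triviality of Schur indices of finite groups in positive characteristic (see \cite[Chapter 9]{Isaacs}): the endomorphism ring of a simple module is a finite separable field extension of the ground field, and an absolutely simple module can be realized over the finite field generated by its traces. The second is the theorem of Tits \cite[Theorem 2]{Tits}: a linear group in positive characteristic without non-abelian free subgroups has a solvable normal subgroup with locally finite quotient.

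\begin{proof}[Proof of Theorem \ref{vanish} (c)]
By Proposition \ref{WS} it suffices to show that the class of each simple symplectic module $(S,B)$ is in the image of $\C$. We may replace $G$ by its image in $\Sp(S)$, which again has no non-abelian free subgroup. Denote the adjoint involution of $\End_K(S)$ by a bar. If $\lambda+\bar\lambda=1$, then
$$Q_\lambda(v):=B(v,v\lambda)$$
is a quadratic form with polarization $B$.

\medskip
{\sf Case 1: $G$ is locally finite.}
Choose a finite subgroup $G_0$ with the same $K$-span in $\End_K(S)$ as $G$. Then $D:=\End_{KG}(S)=\End_{KG_0}(S)$ is a separable field extension of $K$. If the involution is non-trivial on $D$, there is $\lambda\in D$ with $\lambda+\bar\lambda=1$. Then $Q_\lambda$ is $G$-invariant and we are done.

Otherwise $B=\Tr_{D/K}\circ B'$ for an invariant symmetric $D$-bilinear form $B'$, which is alternating by Lemma \ref{additive}. Composition with the trace preserves non-degeneracy and Lagrangians, and it commutes with polarization. So it suffices to treat $(S,B')$ over $D$, and we may assume that $D=K$.

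Let $k$ be the algebraic closure of $\F_2$ in $K$. For each finite subgroup $G_1\ge G_0$ of $G$, the absolutely simple $KG_1$-module $S$ can be realized over $k$. So the $k$-span of $G_1$ has dimension $(\dim S)^2$ and equals that of $G_0$. Hence $S=S_0\otimes_kK$ for a $kG$-module $S_0$. The invariant bilinear forms on $S$ form a line defined over $k$, so $B=aB_0$ with $a\in K^\times$ and $B_0$ a symplectic form on $S_0$. As $k$ is perfect, part (a) gives a quadratic $kG$-module $V_0$ with $\C([V_0])=[(S_0,B_0)]$. Then $\langle a\rangle[V_0\otimes_kK]$ is a preimage of $[(S,B)]$.

\medskip
{\sf Case 2: $G$ is not locally finite.}
By the theorem of Tits $G$ has an abelian normal subgroup $N\ne1$. Its $K$-span $\Lambda\le\End_K(S)$ is a commutative algebra stable under the involution. Let $\mathfrak a\le\Lambda$ be the ideal generated by the elements $n-1$ with $n\in N$. Then $S\mathfrak a$ is a non-zero $KG$-submodule, so $S\mathfrak a=S$. Nakayama's lemma gives $\mathfrak a=\Lambda$.

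It follows that the elements $n+\bar n=n^{-1}(n-1)^2$ also generate the unit ideal. Write $1=\sum c_it_i$ with $c_i\in\Lambda$ and $t_i=n_i+\bar n_i$. Multiplying this equation by its conjugate we find
$$1=\sum_ic_i\bar c_it_i^2+\sum_{i<j}(c_i\bar c_j+\bar c_ic_j)t_it_j .$$
The set $\{x+\bar x\mid x\in\Lambda\}$ is an ideal of the fixed ring of the involution, and it contains all $t_i$. So there is $\lambda\in\Lambda$ with $\lambda+\bar\lambda=1$.

If $\lambda'\in\Lambda$ is a second such element, then $\nu:=\lambda+\lambda'$ satisfies $\nu=\bar\nu=\lambda\nu+\overline{\lambda\nu}$. Hence $B(v,v\nu)=0$ for all $v$, and $Q_\lambda=Q_{\lambda'}$. For $\lambda'=g\lambda g^{-1}$ this says that $Q_\lambda(vg)=Q_\lambda(v)$. So $(S,Q_\lambda)$ is a quadratic module with polarization $B$.
\end{proof}

\subsection{Finite groups}

It remains to extend $\D$ from $\ker(\C)$ to all of $\WQ(K,G)$ for finite $G$. If $u$ has $2$-power order, then every simple $K\langle u\rangle$-module is trivial. So $\WS(K,\langle u\rangle)=0$, and Corollary \ref{inj} defines $\D$ on all of $\WQ(K,\langle u\rangle)$.

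\begin{definition}
Let $G$ be finite and $V$ a quadratic $KG$-module. For $g\in G$ with $2$-part $u$ put
$$\delta_V(g):=\D([V_{|\langle u\rangle}])(u)\in\W(K).$$
Explicitly, take a maximal $u$-invariant isotropic subspace $U\le V$. Then $u$ induces an isometry of order at most $2$ on $U^\perp/U$, and $\delta_V(g)$ is its Wall class.
\end{definition}

\begin{proposition}\label{delta}
The map $\delta_V:G\to\W(K)$ is a homomorphism. The dimension of $\delta_V(g)$ modulo $2$ is the Dickson invariant of $g_V$.
\end{proposition}

\begin{proof}
The Dickson invariant is a homomorphism on the orthogonal group, and it is trivial on the stabilizer of an isotropic Lagrangian (\cite[Theorems 11.43 and 11.61]{Taylor}, see also \cite[Lemma 3.1]{NP}). So it takes the same value on $g_V$ and $u_V$, and this value depends only on the class of $V$ in $\WQ(K,\langle u\rangle)$. On an elementary representative it is the parity of the rank of $\beta_u$. This proves the second claim. It also proves the first claim for finite $K$, where $\W(K)\cong C_2$ by dimension.

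By Corollary \ref{inj} the function $\delta_V$ depends $\W(K)$-linearly on $[V]$. It commutes with extension of scalars, since elementary modules stay elementary. Let $k$ be a finite splitting field of $G$ in characteristic $2$. The extension $Kk/K$ is separable, so it preserves linear independence over the field of squares. Hence $\W(K)\to\W(Kk)$ is injective, and we may assume that $k\subseteq K$.

Every simple symplectic $KG$-module is now obtained from one over $k$ by extending scalars and scaling the form. Since $\C$ is surjective over $k$, the $\W(K)$-module $\WQ(K,G)$ is generated by $\ker(\C)$ and the classes $[V_0\otimes_kK]$ of quadratic $kG$-modules $V_0$. For the latter the claim follows from the case of finite fields. A class in $\ker(\C)$ has an elementary representative $V$. There $g_V=u_V$, so $\delta_V=\D([V])$ is a homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
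By Proposition \ref{delta} and its proof, $\D([V]):=\delta_V$ is a $\W(K)$-linear extension of $\D$ to $\WQ(K,G)$ that lifts the Dickson invariant. Since $G$ is finite and $2\W(K)=0$, we have
$$H^1_b(G,\W(K))=\Hom(G,\W(K))\cong\W(K)^t.$$
Step (a) in the proof of Theorem \ref{main} shows that $(\A,\D)$ maps $\ker(\C)$ isomorphically onto $\WQ(K)\times\W(K)^t$. The map $\C$ is surjective by Theorem \ref{vanish} (c). Hence $(\A,\D,\C)$ is an isomorphism, and Proposition \ref{WS} identifies the last factor.
\end{proof}

\begin{remark}
If $[K:K^2]>2$, the refined Dickson invariant does not extend to a homomorphism on the full orthogonal group. Take $a,b$ as in the proof of Theorem \ref{vanish} (b). In the hyperbolic plane $Q(x,y)=xy$ the reflections along $(1,1)$, $(1,a)$, $(1,ab)$, $(1,b)$ have product $1$, but their Wall classes add up to $\langle1,a,ab,b\rangle\ne0$.
\end{remark}

\end{document}
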